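\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\den}{\operatorname{den}}

\begin{document}

\title{Spanning surfaces of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exterior of a non-trivial torus knot contains exactly three essential surfaces, one-sided surfaces included.
It follows that the minimal genus non-orientable spanning surface is unique up to isotopy, as suggested by Teragaito.
We also classify such surfaces for connected sums of torus knots.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $K$ be a knot in $S^3$ with exterior $E(K)$.
A \textit{spanning surface\/} of $K$ is a compact connected surface $F$ bounded by $K$.
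We regard $F$ as properly embedded in $E(K)$, and isotopies take place in $E(K)$.
The boundary slope of $F$ is an even integer.
Attaching a small half-twisted band, which we call a \textit{kink}, changes the slope by $\pm2$ and increases the first betti number $\beta_1(F)$ by one.
The \textit{crosscap number\/} $c(K)$ is the least value of $\beta_1$ on non-orientable spanning surfaces \cite{C}.

Teragaito \cite{T} computed $c(K)$ for the torus knot $T(p,q)$.
He showed that a surface realizing it has slope $pq$ if $K$ is \textit{even\/} (that is, $pq$ is even), and a specified one of $pq\pm1$ if $K$ is \textit{odd}.
His paper closes with the expectation that the surface itself is unique up to isotopy.
Valdez-S\'anchez \cite{V} confirmed this when $c(K)=2$.
For $2$-bridge knots much more is known, since Hatcher and Thurston \cite{HT} classified all their essential surfaces.
For alternating knots, Adams and Kindred \cite{AK} found all pairs of slope and genus of spanning surfaces.

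In this paper, we solve all three problems for torus knots.
Compressions are understood geometrically, and a connected surface is \textit{essential\/} if it is incompressible, boundary-incompressible, and neither a sphere nor boundary-parallel.
The two-sided essential surfaces of a torus knot exterior are the cabling annulus $A$ and the fiber surface $S$ \cite{Ts}.
An essential one-sided surface need not be $\pi_1$-injective, so that result does not restrict it.
Frohman \cite{F} and Rannard \cite{Ra} showed that one-sided incompressible surfaces in Seifert fibered spaces are vertical or horizontal away from some solid tori.
For a torus knot this leaves infinitely many candidates. We show that only one of them is essential.

\begin{theorem}\label{main}
Let $K$ be a non-trivial torus knot.
Up to isotopy, $E(K)$ contains exactly three essential surfaces: $A$, $S$, and a non-orientable spanning surface $F_K$.
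\end{theorem}

The surface $F_K$ is described in Section \ref{pre}. Let $r_K$ be its slope.

\begin{theorem}\label{main2}
Let $K$ be a non-trivial torus knot of genus $g$.
\begin{itemize}
\item[(1)] Any spanning surface of $K$ can be changed into $S$ or $F_K$ by compressions and removals of kinks.
\item[(2)] Any non-orientable spanning surface with $\beta_1=c(K)$ is isotopic to $F_K$.
\item[(3)] For an even integer $r$, the least $\beta_1$ of a spanning surface of slope $r$ is
$$\min\left\{c(K)+\frac{|r-r_K|}{2},\ 2g+\frac{|r|}{2}\right\}.$$
A surface attaining it is obtained from $F_K$ or $S$ by adding kinks of one sign.
\end{itemize}
\end{theorem}

The proofs do not rely on \cite{T}, and they give a short new computation of $c(K)$.

The crosscap number is additive on torus knots \cite{T}, although it is not additive in general \cite{MY}.
Uniqueness, however, does not always pass to connected sums.

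\begin{theorem}\label{main3}
Let $K=K_1\sharp\dots\sharp K_n$, where the $K_i$ are non-trivial torus knots and exactly $e$ of them are even.
If $e\le1$, then the non-orientable spanning surface of $K$ with $\beta_1=c(K)$ is unique up to isotopy.
If $e\ge2$, then the isotopy classes of such surfaces correspond bijectively to the elements of $\mathbb Z^e/\mathbb Z(1,\dots,1)$.
\end{theorem}

\section{Preliminaries}\label{pre}

Surfaces are compact and properly embedded, and isotopies may move the boundary unless we say otherwise.
A surface $F\subset M$ is \textit{incompressible\/} if, for every disk $D$ with $D\cap F=\partial D$, the loop $\partial D$ bounds a disk in $F$.
When we compress a surface with connected boundary, we discard any closed component.
Closed surfaces in $S^3$ are orientable, so $\beta_1$ then drops by at least two.

A \textit{half-disk\/} for $F$ is a disk $D$ whose boundary is the union of the arcs $\alpha=D\cap F$ and $\omega=D\cap\partial M$.
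It is a \textit{boundary-compressing disk\/} if $\alpha$ does not cut off a disk from $F$.
Suppose that $\partial M$ is a torus and that $\partial F$ consists of essential loops.
An arc $\omega$ is a \textit{crossing arc\/} if it is essential in one of the annuli into which $\partial F$ cuts $\partial M$.
If $F$ is incompressible, then the arc $\omega$ of any boundary-compressing disk is a crossing arc.
Conversely, if $\partial M$ is incompressible, then a half-disk along a crossing arc is a boundary-compressing disk.

We use the following standard fact several times.
\begin{itemize}
\item[$(*)$] If a diffeomorphism of a torus is isotopic to the identity and preserves an essential loop $\gamma$, then there is such an isotopy preserving $\gamma$ throughout.
\end{itemize}
An isotopy of $\partial M$ preserving $\partial F$ extends, in a collar, to an isotopy of $M$ preserving $F$.

Call two slopes on a torus \textit{adjacent\/} if their geometric intersection number is two.

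\begin{lemma}\label{arc}
Band surgery on an essential loop $\gamma$ along a crossing arc gives a loop of adjacent slope.
Every adjacent slope arises in this way, and it determines the arc up to isotopy preserving $\gamma$.
\end{lemma}

\begin{proof}
The union of $\gamma$ and the arc is a theta-curve whose complement is a disk.
Its other two cycles $\delta,\delta'$ form a basis of homology with $\gamma=\delta+\delta'$, and the surgery gives $\delta-\delta'$.
Hence the two slopes determine the three cycles, and any adjacent pair occurs.
Such a theta-curve is determined up to isotopy by its cycles. Now apply $(*)$.
\end{proof}

Thus a boundary-compression of a surface with connected essential boundary along a crossing arc leaves the boundary connected and lowers $\beta_1$ by one.
If both surfaces are spanning surfaces, then the operation is the removal of a kink.

Given a basis $u,v$ of the homology of a torus, we write the slope of a primitive class $xu+yv$, $x\ge0$, as $y/x$, and put $\den(y/x)=x$.
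In particular, $v$ is $\infty$.
A slope $\gamma$ with $\den\gamma=x\ge2$ is, as a vector, the sum of its Farey parents $\gamma^-<\gamma<\gamma^+$.
We have $|\gamma-\gamma^\pm|=1/(x\den\gamma^\pm)$, and the open interval $I(\gamma)=(\gamma^-,\gamma^+)$ contains no fraction of denominator less than $x$.
For an integer $n$, put $I(n)=(n-1,n+1)$.
Congruences between slopes refer to their classes modulo $2$. Adjacent slopes are congruent.

The next two lemmas are essentially due to Bredon and Wood \cite{BW} and Rubinstein \cite{R}. See also \cite{B}.
We include short proofs in order to have the exact form we need.

\begin{lemma}\label{tree}
\begin{itemize}
\item[(1)] If $\den\gamma=x\ge2$, then one slope $\gamma'$ adjacent to $\gamma$ has denominator at most $x-2$.
All the others lie in $I(\gamma)$ and have denominator at least $x+2$.
The slopes adjacent to an integer $n$ are $n\pm2$ and some fractions in $I(n)$ of denominator at least $3$.
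\item[(2)] Adjacency makes each congruence class into a tree.
\item[(3)] If the first step of the geodesic from $\gamma$ to $m$ increases the denominator, then so does every step.
If also $\gamma\ne\infty$, then $m\in I(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\ge2$, the adjacent vectors are, up to sign, $\gamma'=\gamma^+-\gamma^-$ and $j\gamma+2\gamma^\pm$ with $j\ge1$ odd.
The slopes adjacent to $n$ are $n\pm2/j$ with $j\ge1$ odd. This proves (1).

By (1), every slope descends to one of denominator at most one, and no cycle contains a slope of larger denominator.
In each class, the slopes of denominator at most one form a line or the single point $\infty$. This proves (2).

If a step from $\gamma$ to $\gamma_1$ increases the denominator, then $\gamma=\gamma_1'$.
Hence the next step of a geodesic also increases it.
Moreover, for $\gamma\ne\infty$ we have $\gamma_1\in I(\gamma)$, and so $I(\gamma_1)\subset I(\gamma)$, because the ends of $I(\gamma)$ have denominator less than $\den\gamma_1$.
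Induction gives (3).
\end{proof}

Let $d$ denote the distance in these trees.

\begin{lemma}\label{solid}
Let $U$ be a solid torus with meridian $m$.
Let $\Sigma\subset U$ be an incompressible surface with no closed component, whose boundary loops are essential in $\partial U$.
\begin{itemize}
\item[(1)] $\Sigma$ is a union of meridian disks or is boundary-compressible.
\item[(2)] If $\Sigma$ is connected and $\partial\Sigma$ is not, then $\Sigma$ is a boundary-parallel annulus.
\item[(3)] If $\partial\Sigma$ is a single loop $\gamma$, then $\gamma\equiv m$.
Each such loop bounds an incompressible surface $B(\gamma)$, unique up to isotopy fixing $\partial U$, and $\beta_1(B(\gamma))=d(\gamma,m)$.
If $\gamma\ne m$, then $B(\gamma)$ is non-orientable, and some boundary-compression changes $\gamma$ into the next vertex of the geodesic to $m$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Sigma$ is boundary-incompressible, then innermost loop and outermost arc arguments move it off a meridian disk, and so it consists of disks. This proves (1).

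In (2), the arc of a boundary-compressing disk $D$ crosses an annulus between two different loops of $\partial\Sigma$.
The frontier of a neighborhood of the union of $D$ and this annulus is a disk with boundary in $\Sigma$.
By incompressibility, $\Sigma$ is an annulus, and it is boundary-parallel.

For (3), boundary-compressions preserve incompressibility.
Hence they lead from $\Sigma$ to a meridian disk along a path from $\gamma$ to $m$, and by Lemma \ref{arc} this path determines $\Sigma$ up to isotopy.
If the path backtracks, then one band is attached along the cocore of the previous one.
The two bands form a tube, which is compressible.
Thus the path is the geodesic.
Conversely, the surface built along the geodesic has the least possible $\beta_1$, and so it is incompressible.
Finally, suppose that two such surfaces have the same boundary.
By $(*)$, they differ by a diffeomorphism fixing $\partial U$, and any such diffeomorphism of $U$ is isotopic to the identity relative to $\partial U$.
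\end{proof}

From now until Section \ref{sum}, let $K=T(p,q)$ with $p,q\ge2$, and let $E=E(K)$. If $K$ is even, we take $p$ to be even.
The knot lies on a Heegaard torus $T$, and the annulus $A=T\cap E$ cuts $E$ into solid tori $V_1,V_2$.
Put $A_i=V_i\cap\partial E$.
By pushing $A_i$ onto $T\cap N(K)$, we identify $\partial V_i$ with $T$.
A loop in $\partial E$ or $\partial V_i$ parallel to the components of $\partial A$ is called a \textit{fiber}. On $\partial E$ it has slope $pq$.

Choose a basis $u,v$ of $H_1(T)$ with $v=[K]$, and let $m_i$ be the meridian of $V_i$.
Then $\den m_1=p$, $\den m_2=q$, and $m_1,m_2$ intersect once.
Hence $m_1\not\equiv m_2$, and
\begin{equation}\label{farey}
\text{any fraction strictly between $m_1$ and $m_2$ has denominator at least $p+q$.}
\end{equation}
In particular, we may choose $u$ so that $0<m_1,m_2<1$.

Suppose that a surface $F$ meets each of $A,A_1,A_2$ in $\Delta\ge1$ spanning arcs.
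Put $F_i=F\cap V_i$ and $\Gamma_i=\partial F_i$.
Orient all the arcs so that they run across their annuli in the direction of $u$. Then
\begin{equation}\label{class}
[\Gamma_i]=\Delta u+y_iv
\end{equation}
for some integers $y_i$.
The cycle $\Gamma_1-\Gamma_2$ is $\partial F$ with its loops oriented coherently, and it is homologous to $(y_1-y_2)K$ in $N(K)$.
Hence $\partial F$ meets a meridian of $K$ minimally in $|y_1-y_2|$ points.

We now define $F_K$. These are the surfaces constructed in \cite{T}.
If $K$ is even, then $m_1\equiv\infty$, and we let $F_K=B(\infty)\subset V_1$, with boundary the core of $A_1$.
If $K$ is odd, let $\varepsilon_i\in\{0,1\}$ be the integer with $\varepsilon_i\equiv m_i$. Note that $\varepsilon_1\ne\varepsilon_2$.
Take a spanning arc of $A$, complete it by a spanning arc of $A_i$ to a loop of slope $\varepsilon_i$ on $\partial V_i$, and let $F_K=B(\varepsilon_1)\cup B(\varepsilon_2)$.
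In both cases, $F_K$ is a non-orientable spanning surface, and
\begin{equation}\label{genus}
\beta_1(F_K)=
\begin{cases}
d(\infty,m_1) & \text{if $K$ is even},\\
d(\varepsilon_1,m_1)+d(\varepsilon_2,m_2) & \text{if $K$ is odd}.
\end{cases}
\end{equation}

\begin{lemma}\label{small}
$\beta_1(F_K)<2g=(p-1)(q-1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{tree}, the geodesic from an integer $n\equiv m_i$ to $m_i$ runs along the line of integers until it reaches a vertex whose interval contains $m_i$.
This vertex is $\varepsilon_i$.
From $\varepsilon_i$, or from $\infty$, the denominator increases by at least two at each step.
Thus $\beta_1(F_K)\le p/2$ if $K$ is even, and $\beta_1(F_K)\le(p-1)/2+(q-1)/2$ if $K$ is odd.
\end{proof}

In Sections \ref{large} and \ref{low}, $F$ is a connected, non-orientable, incompressible surface in $E$.
Then $\partial F$ is non-empty and consists of essential loops.
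Let $\Delta$ be the geometric intersection number of $\partial F$ with a fiber.
We arrange that $\partial F$ meets each $A_i$ in $\Delta$ spanning arcs, or misses $\partial A$ if $\Delta=0$.
By incompressibility, we may also assume that no loop of $F\cap A$ bounds a disk in $A$.

\begin{lemma}\label{pieces}
If $F\cap A$ consists of spanning arcs or of cores of $A$, then $F_1$ and $F_2$ are incompressible and have no closed components.
\end{lemma}

\begin{proof}
The boundary of a compressing disk for $F_i$ would bound a disk in $F$.
This disk cannot contain an arc of $F\cap A$, since the arc reaches $\partial F$.
Nor can it contain a core of $A$, since a fiber is non-trivial in $\pi_1(E)$.
Hence it lies in $F_i$, a contradiction.
There are no closed components, because $F$ is connected and has boundary.
\end{proof}

\section{The case where $\Delta\ge2$}\label{large}

Let $\gamma$ be a union of parallel loops on a torus, meeting a fiber minimally in $\Delta\ge2$ points.
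A subarc of the fiber between consecutive points of $\gamma$ is said to be \textit{vertical}. It is a crossing arc.
If $\gamma$ is connected, then surgery along a vertical arc gives a loop meeting that fiber in $\Delta-2$ points.
By Lemma \ref{tree}(1), this loop has slope $\gamma'$, in any coordinates where the fiber is $\infty$.

A \textit{vertical disk\/} is a half-disk for $F$ along a vertical arc of $\partial E$.

\begin{lemma}\label{vertical}
If $F$ has a vertical disk, then $F$ is boundary-compressible.
If $F$ is also a spanning surface, then it has a kink.
\end{lemma}

\begin{proof}
The first statement holds because $\partial E$ is incompressible.
For the second, use the meridian and the fiber as a basis of $H_1(\partial E)$.
The slope of $\partial F$ is $\pm1/\Delta$, and the boundary-compression changes it to $\pm1/(\Delta-2)$.
Thus the result is again a spanning surface.
\end{proof}

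The following is the main step of the paper.

\begin{proposition}\label{key}
If $\Delta\ge2$, then $F$ has a vertical disk.
\end{proposition}

\begin{proof}
Suppose that there is none.
An outermost inessential arc of $F\cap A$ in $A$ would cut off a vertical disk.
Hence $F\cap A$ consists of $\Delta$ spanning arcs, and we have \eqref{class}.
Put $t_i=y_i/\Delta$.

\begin{claim}\label{types}
For each $i$, one of the following holds.
\begin{itemize}
\item[(a)] $F_i$ is a union of meridian disks, and $t_i=m_i$.
\item[(b)] $\Gamma_i$ is connected, $\den t_i=\Delta<\den m_i$, and $m_i\in I(t_i)$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{types}]
Assume that (a) fails.
By Lemmas \ref{solid}(1) and \ref{pieces}, $F_i$ is boundary-compressible in $V_i$.

If $\Gamma_i$ is disconnected, then the arc of a boundary-compressing disk joins two different loops of $\Gamma_i$.
Its ends can slide independently, and so it can be moved to a vertical arc in $A_i$.
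This gives a vertical disk for $F$.
Thus $\Gamma_i$ is connected, $F_i=B(t_i)$, and $t_i\ne m_i$.

Consider the first step of the geodesic from $t_i$ to $m_i$.
By Lemma \ref{solid}(3), it is realized by a boundary-compression of $F_i$.
If it leads to $t_i'$, then Lemma \ref{arc} lets us move the arc of this boundary-compression to a vertical arc in $A_i$, which is again impossible.
Therefore the first step increases the denominator, and (b) follows from Lemma \ref{tree}(3).
\end{proof}

Suppose that (a) holds for both $i$.
Orient the disks of $F_1$ so that their boundary is $\Gamma_1$, and those of $F_2$ so that their boundary is $-\Gamma_2$.
These orientations match along $F\cap A$, and so $F$ is orientable, a contradiction.
Interchanging the indices if necessary, we may assume that (b) holds for $i=1$.

If $t_1=t_2$, then $\Gamma_2$ is also connected, and Lemma \ref{solid}(3) gives $m_1\equiv t_1=t_2\equiv m_2$, which is false.
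Hence $|t_1-t_2|\ge1/\Delta$.
We treat the case $t_1<t_2$. The other case is symmetric.

Let $\rho=t_1^+$. Then $m_1<\rho$ and $\den\rho<\Delta$. Also,
$$\rho-t_1=\frac{1}{\Delta\den\rho}\le\frac1\Delta\le t_2-t_1.$$
If $\rho=t_2$, then $\den\rho=1$. But $\den t_2$ is $\den m_2$ or $\Delta$, and both are at least two.
Thus $\rho<t_2$.

It follows that $\rho<m_2$.
This is clear if (a) holds for $i=2$.
If (b) holds, then the interval $I(t_2)$ contains $t_2$ and $m_2$, and it does not contain $\rho$, since $\den\rho<\Delta$.

Therefore $m_1<\rho<m_2$, while $\den\rho<\Delta<\den m_1$.
This contradicts \eqref{farey}.
\end{proof}

\section{The case where $\Delta\le1$}\label{low}

In this section, we treat the two remaining cases and prove Theorems \ref{main} and \ref{main2}.

\begin{proposition}\label{one}
Suppose that $\Delta=1$ and that $F$ is not isotopic to $F_K$.
Then $F$ is boundary-compressible. If $F$ is also a spanning surface, then it has a kink.
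\end{proposition}

\begin{proof}
Here $F\cap A$ is a single spanning arc, and $\Gamma_i$ has the integral slope $y_i$.
By Lemma \ref{solid}(3), $F_i=B(y_i)$ and $y_i\equiv m_i$. In particular, $K$ is odd.

Suppose that $y_i=\varepsilon_i$ for both $i$.
We isotope $F$ so that it meets $A$ in the same arc as $F_K$.
The arcs of the two surfaces in $A_i$ then have the same ends and the same twisting, and so they can be made equal.
By Lemma \ref{solid}(3), $F$ is isotopic to $F_K$, contrary to the assumption.

Thus $y_i\ne\varepsilon_i$ for some $i$.
For any such $i$, the geodesic from $y_i$ to $m_i$ begins with a step of length two toward $\varepsilon_i$, as in the proof of Lemma \ref{small}.
Both slopes $y_i\pm2$ are produced by crossing arcs inside $A_i$, namely those which go once around $A_i$ from the arc $\Gamma_i\cap A_i$ to itself.
By Lemmas \ref{arc} and \ref{solid}(3), $F$ has a boundary-compression which keeps $\Delta=1$ and moves $y_i$ by two toward $\varepsilon_i$.

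Now let $F$ be a spanning surface.
Interchanging the indices if necessary, we have $y_1-y_2=1$.
If $y_1\le\varepsilon_1$ and $y_2\ge\varepsilon_2$, then one of these inequalities is strict, and $y_1-y_2\le\varepsilon_1-\varepsilon_2-2<1$, a contradiction.
Hence $y_1>\varepsilon_1$ or $y_2<\varepsilon_2$.
The corresponding boundary-compression changes $y_1-y_2$ to $-1$, and so it removes a kink.
\end{proof}

\begin{proposition}\label{zero}
If $\Delta=0$, then $K$ is even and $F$ is isotopic to $F_K$.
\end{proposition}

\begin{proof}
The components of $F_1$ and $F_2$ are incompressible by Lemma \ref{pieces}, and their boundary loops are fibers.
By Lemma \ref{solid}, each is a boundary-parallel annulus or a copy of $B(\infty)$.
The latter occurs only in $V_1$, and only when $K$ is even.
Since $F$ is connected, non-orientable and has boundary, it consists of one copy $B$ of $B(\infty)$ followed by a chain of annuli, possibly empty.

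Each annulus of $F_1$ cuts off a product region from $V_1$.
This region does not contain $B$, because a fiber is non-zero in its homology modulo $2$.
Push $\partial V_1$ across these regions and slightly further.
We obtain a solid torus $U$, concentric in $V_1$, such that $F\cap U$ is a copy of $B(\infty)$ and $R=F-\mathrm{Int}\,U$ is an annulus.
After an isotopy, $U$ is a fixed fibered neighborhood of an exceptional fiber of $E$.

The manifold $E-\mathrm{Int}\,U$ is Seifert fibered over an annulus with one cone point.
The annulus $R$ joins its two boundary tori and is bounded by fibers.
Hence $R$ is essential, and it is isotopic to a union of fibers \cite[Theorem VI.34]{J}.
In the base orbifold, an arc joining the two boundary circles is unique up to isotopy.
Thus $R$ can be moved to a standard position by an isotopy of $E$ preserving $U$.
By Lemma \ref{solid}(3), $F$ is isotopic to $F_K$.
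\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two-sided essential surfaces are $A$ and $S$ \cite{Ts}.
A one-sided essential surface is isotopic to $F_K$ by Lemma \ref{vertical} and Propositions \ref{key}, \ref{one} and \ref{zero}.
It remains to show that $F_K$ is essential.

Take any connected surface in $E$ whose boundary is a single essential loop.
Compress it, and boundary-compress it along crossing arcs, as long as possible.
Each step lowers $\beta_1$ and keeps the boundary connected and essential.
The process ends with an essential surface, which must be $S$ or $F_K$.
By Lemma \ref{small}, $F_K$ has the least $\beta_1$ among all such surfaces.
Hence neither operation applies to $F_K$, and so it is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
An incompressible orientable spanning surface is boundary-incompressible, and so it is isotopic to $S$.
By Lemma \ref{vertical} and Propositions \ref{key}, \ref{one} and \ref{zero}, an incompressible non-orientable one is isotopic to $F_K$ or has a kink.
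Induction on $\beta_1$ gives (1).

Each operation in (1) lowers $\beta_1$.
By Lemma \ref{small}, every spanning surface not isotopic to $F_K$ has $\beta_1>\beta_1(F_K)$.
This proves (2), and shows that $c(K)=\beta_1(F_K)$.

For (3), suppose that a surface $F$ of slope $r$ is reduced as in (1) to a surface $G$ of slope $s$.
Compressions do not change the slope, and so at least $|r-s|/2$ kinks are removed.
Hence $\beta_1(F)\ge\beta_1(G)+|r-s|/2$.
Equality holds exactly when there are no compressions and all the kinks have the same sign.
Adding such kinks to $S$ and $F_K$ realizes both bounds.
This completes the proof of Theorem \ref{main2}.
\end{proof}

\section{Connected sums}\label{sum}

In this section, we prove Theorem \ref{main3}. We may assume that $n\ge2$.

Write $E(K)=X\cup E_1\cup\dots\cup E_n$.
Here $X$ is the exterior of a trivial knot, and $E_i=E(K_i)$ is attached to $X$ along a meridional annulus $Q_i$.
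Let $F^0$ be the union of a spanning disk $D\subset X$ and the surfaces $F_{K_i}\subset E_i$, glued along one spanning arc $\alpha_i$ in each $Q_i$.

For a manifold $M$ with torus boundary and $w\in H_1(\partial M)$, let $\tau_w$ be the twist of a collar of $\partial M$ in the direction $w$.
It fixes $\partial M$, and we may assume that it preserves a given surface with boundary class $w$.
The identity component of the diffeomorphism group of a torus retracts to the translations.
Hence a diffeomorphism which fixes $\partial M$ and is isotopic to the identity is isotopic, relative to $\partial M$, to some $\tau_w$.

Let $\mu$ be the meridian, and let $\tau_i$ be the twist $\tau_\mu$ of $E_i$, extended by the identity.
For $k\in\mathbb Z^n$, put
$$F(k)=\tau_1^{k_1}\cdots\tau_n^{k_n}(F^0).$$
Twists of this kind were used by Eisner \cite{E} for orientable surfaces.

\begin{lemma}\label{list}
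Every spanning surface of $K$ has $\beta_1\ge\sum c(K_i)$, and one attaining equality is isotopic to some $F(k)$.
The isotopy class of $F(k)$ does not depend on $k_i$ when $K_i$ is odd.
It is also unchanged when $(1,\dots,1)$ is added to $k$.
\end{lemma}

\begin{proof}
Since compression lowers $\beta_1$, it suffices to consider an incompressible spanning surface $F$.
Arrange that $\partial F$ meets each component of $\partial Q_i$ once.
Then $F\cap Q_i$ consists of one spanning arc and some loops. The loops are trivial in $Q_i$, and we remove them.
Now $F$ is cut into spanning surfaces of the trivial knot and of the $K_i$, and $\beta_1$ is additive.
By the proof of Theorem \ref{main2}(2), $\beta_1(F)\ge\sum c(K_i)$.
If equality holds, then $F\cap X$ is a disk and $F\cap E_i$ is isotopic to $F_{K_i}$.

In that case, we may isotope $F$ so that $F\cap X=D$ and $\partial(F\cap E_i)=\partial F_{K_i}$.
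By $(*)$, $F\cap E_i$ is isotopic relative to $\partial E_i$ to $\tau_w(F_{K_i})$ for some $w$.
The classes $\partial F_{K_i}$ and $\mu$ form a basis of $H_1(\partial E_i)$, and so we may take $w=k_i\mu$.
Thus $F$ is isotopic to $F(k)$.

Let $f$ be the class of a fiber on $\partial E_i$.
The circle action on $E_i$ shows that $\tau_f$ is isotopic to the identity relative to $\partial E_i$.
If $K_i$ is odd, then $\partial F_{K_i}=f\pm\mu$, and so $\tau_\mu(F_{K_i})$ is isotopic to $F_{K_i}$ relative to $\partial E_i$.

Finally, the union of $X$ and the collars of the $\partial E_i$ is the product of a planar surface and a meridian circle.
Rotating the circle factor gives an isotopy of $E(K)$ from $\tau_1\cdots\tau_n$ to the identity.
\end{proof}

In particular, $c(K)=\sum c(K_i)$, and Theorem \ref{main3} holds when $e\le1$.
To distinguish the remaining surfaces, we show that an isotopy cannot push a M\"obius band from one summand into another.

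\begin{lemma}\label{track}
Let $F=F(k)$, and let $Q^t$, $0\le t\le1$, be an isotopy of $Q^0=Q_i$ which preserves each boundary circle.
If $Q^1$ is transverse to $F$, then the arc of $F\cap Q^1$ is isotopic to $\alpha_i$ in $F$ relative to its ends.
\end{lemma}

\begin{proof}
We may assume that $Q^t$ is transverse to $F$ except at finitely many times, when there is one center or saddle tangency.
At the other times, $F\cap Q^t$ consists of a spanning arc $\alpha^t$ and loops which are trivial in $Q^t$.
Since $F$ is incompressible, these loops bound disks in $F$, and they can be removed by an isotopy of $F$ fixing $\alpha^t$.
Thus $\alpha^t$ separates $F$ into copies of spanning surfaces of $K_i$ and of the sum of the other $K_j$.
By Lemma \ref{list}, the first of these has $\beta_1=c(K_i)$ for every such $t$.

Only a saddle can affect $\alpha^t$.
If the saddle joins the arc to a loop or splits a loop off, then the isotopy class of the arc is unchanged, since the loop bounds a disk in $F$.
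Otherwise the arc is banded to itself and remains connected.
As the arc separates $F$, the band lies on one side of it and is twisted.
Then a M\"obius band passes from one side to the other.
This changes $\beta_1$ of each side by one, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $\varphi(F(k))=F(k')$, where $\varphi$ is isotopic to the identity.
We show that $k_i-k_i'$ has the same value for all even $K_i$.

The two surfaces have the same boundary $\sigma$.
By $(*)$, we may assume that $\varphi$ fixes $\partial E(K)$.
Choose linear coordinates on $\partial E(K)$ in which $\sigma$ and the circles $\partial Q_i$ are straight.
The isotopy $\varphi_t$ from the identity to $\varphi$ may be taken to restrict to a linear loop of translations.
After composing $\varphi$ with a power of $\tau_\sigma$, which preserves $F(k')$, this loop has class $l\mu$ for some $l$.

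Let $K_i=T(p,q)$ be even, and take an end of $\alpha_i$ as base point.
Apply Lemma \ref{track} to $F(k')$ and $\varphi_t(Q_i)$.
It shows that $\varphi(\alpha_i)$ is isotopic to $\alpha_i$ in $F(k')$ relative to its ends.
Hence $\varphi_*$ carries the image of $\pi_1(F(k)\cap E_i)$ in $\pi_1(E(K))$ to the image of $\pi_1(F(k')\cap E_i)$.

Let $H$ be the image of $\pi_1(F_{K_i})$ in
$$\pi_1(E_i)=\langle x,y\mid x^p=y^q\rangle\subset\pi_1(E(K)).$$
The maps $\tau_i$ and $\varphi$ act on this group as conjugation by $\mu^{\pm1}$ and $\mu^{\pm l}$, with signs independent of $i$.
After changing the sign of $l$ if necessary, we see that $\mu^{k_i-k_i'+l}$ normalizes $H$.

The surface $F_{K_i}$ lies in the solid torus $V_1$, whose group is $\langle x\rangle$.
It is one-sided in $V_1$, and so it contains a loop representing an odd power of $x$.
Since $p$ is even, $H$ maps to a non-trivial subgroup of the factor $\mathbb Z_p$ in the quotient $\mathbb Z_p*\mathbb Z_q$ of $\pi_1(E_i)$.
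The normalizer of that subgroup is $\mathbb Z_p$, whereas the image of $\mu$ has infinite order.
Therefore $k_i'-k_i=l$.
Together with Lemma \ref{list}, this completes the proof of Theorem \ref{main3}.
\end{proof}

\section{Examples and comments}\label{ex}

To use \eqref{genus}, choose fractions $m_1,m_2\in(0,1)$ with denominators $p,q$ and difference $\pm1/pq$.
Then apply $\gamma\mapsto\gamma'$ repeatedly.

\begin{example}
For $K=T(8,3)$, take $m_1=3/8$.
The geodesic is $3/8,\,1/2,\,\infty$, and so $c(K)=2$.
We have $r_K=24$ and $2g=14$.
By Theorem \ref{main2}(3), the least $\beta_1$ at an even slope $r$ is $2+|r-24|/2$.
For $r>0$ the second bound is strictly larger, and so the surface attaining this value is unique.
\end{example}

\begin{example}
For $K=T(25,9)$, take $m_1=11/25$ and $m_2=4/9$.
The geodesics are $11/25,\,3/7,\,1/3,\,1$ and $4/9,\,2/5,\,0$.
Thus $c(K)=3+2=5$, in agreement with \cite{T}.
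\end{example}

\begin{example}
The knot $T(3,2)\sharp T(3,2)$ bounds infinitely many once-punctured Klein bottles, no two of which are isotopic in its exterior.
On the other hand, $T(3,2)\sharp T(5,3)$ has only one non-orientable spanning surface of minimal genus.
\end{example}

Our methods are three-dimensional.
They do not settle the corresponding problem in the $4$-ball, which is to find the least genus of a smooth non-orientable surface bounded by a torus knot there (see \cite{Bat}).

\end{document}
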